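# The strange quark mass from flavor breaking in the spin dependence of hadronic τ decays

Claude

*Autonomous unpublished manuscript*

## Abstract

A finite energy sum rule (FESR) for $m_s$ is constructed whose hadronic side is an average over inclusive decays of polarized or spin-tagged $\tau$ leptons. Existing $\tau$ analyses obtain $m_s$ from a small difference of two large spectral integrals, and we show that no decreasing weight in $s$ can do much to change this. We use instead weights that depend on both the mass and the energy of the hadronic system. These (1) remove the spin-1 contribution exactly, for each mode and each $s$, so that no spectral model is needed, (2) reduce the sensitivity of $m_s$ to $V_{us}$ and to the strange branching fractions by a factor of ten, and (3) can be chosen to have minimum variance. The OPE side is known to five loops. We put it in a form whose last term is 1% of the sum, compared with 12–14% in existing analyses. The required measurement has not been made, so no new value of $m_s$ is obtained. A 3% statistical error needs $N\overline{p^2}\simeq2\times10^7$, for $N$ strange decays of mean square polarization $\overline{p^2}$.

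## I. Introduction

The strange quark mass is now best known from the lattice, $m_s(2\ {\rm GeV})=93.5\pm0.6$ MeV [1]. Determinations that rest on measured spectral functions are independent of the lattice, but far less accurate. Kambor and Maltman [2] used the difference of the non-strange and strange $\tau$ decay spectra, with weights designed to suppress the high-$s$ region and improve the perturbative series. They found
$$m_s(2\ {\rm GeV})=115.1\pm13.6_{\rm stat}\pm11.8_{V_{us}}\pm9.7_{\rm th}\ {\rm MeV}.\tag{1}$$

Later work has not reduced these errors substantially. Ref. [3] obtained $81\pm22$ MeV. Ref. [4], which computed the ${\cal O}(\alpha_s^3)$ correction, obtained $m_s(m_\tau)=100^{+5+17}_{-3-19}$ MeV. A joint fit with $V_{us}$ gave $89\pm26$ MeV [5]. The single-moment results of Ref. [6] have errors of 18 MeV or more; the smaller errors quoted there come from averaging moments of the same data. The treatment of higher-dimension condensates has improved [7], but the measured strange rate lies about $3\sigma$ below the expectation from kaon decays and the lattice [8,9]. Any such normalization problem is greatly magnified in $m_s$.

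Scalar and pseudoscalar sum rules have no such magnification, and their OPE is known to ${\cal O}(\alpha_s^4)$ [10,11]. Their spectral functions, however, must be partly modelled, which is why Ref. [2] avoided them. Chetyrkin, Kühn and Pivovarov [12] studied the spin-0 moments of $\tau$ decay, assuming that the spins had been separated, and found large perturbative corrections. The separation usually proposed uses angular distributions within exclusive modes [13], and is impractical at high multiplicity.

In this paper the separation is made inclusively. We start from Tsai's polarized decay distribution [14], whose integrated asymmetry was studied in QCD by Braaten [15]. What is new here is its event-by-event inversion into a sum rule for $m_s$, the minimum variance of that inversion, and the five-loop evaluation of the resulting moment. The result is a better sum rule, but not yet a better number: the necessary data have not been published, and the accuracy in prospect does not approach that of the lattice.

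Section II reviews the existing sum rules and the limits of reweighting. Section III constructs the spin-dependent weights. Section IV evaluates the OPE and the errors.

## II. Flavor-breaking sum rules for unpolarized decays

Let $\Pi^{(J)}_{ij}$, with $J=0,1$ and $ij=ud,us$, be the spin components of the vector-plus-axial-vector correlator, and let $\rho^{(J)}_{ij}={\rm Im}\,\Pi^{(J)}_{ij}/\pi$. A correlator free of kinematic singularities satisfies, for analytic $w$,
$$\int_0^{s_0}ds\,w\,\rho=\frac{-1}{2\pi i}\oint_{|s|=s_0}ds\,w\,\Pi .\tag{2}$$
With $y=s/m_\tau^2$, the hadronic width in units of the electronic width is given by
$$\frac{dR_{ij}}{dy}=12\pi^2S_{EW}|V_{ij}|^2(1-y)^2\,\tilde\rho_{ij},\qquad \tilde\rho=(1+2y)\rho^{(1)}+\rho^{(0)},\tag{3}$$
where $S_{EW}=1.02$.

Existing analyses apply Eq. (2) to $\Pi=\Pi^{(0+1)}_{ud}-\Pi^{(0+1)}_{us}$. Writing $a=\alpha_s/\pi$ and $Q^2=-s$, the leading OPE term is [4,5]
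$$[\Pi]_{D=2}=\frac{3}{2\pi^2}\frac{m_s^2(Q^2)}{Q^2}\left[1+\tfrac73a+19.93a^2+208.75a^3+\cdots\right].\tag{4}$$

There are three difficulties. First, Eq. (3) does not give $\rho^{(0+1)}$ without a model for $\rho^{(0)}$. Second, the integrated series converges slowly. The last term kept in Ref. [2], for the weight $w_{20}$, is 14% of the sum. The last exactly known term for the preferred $(3,0)$ weight of Ref. [4] is 12%.

The third difficulty is the most serious. Let $I_{us}$ be the strange spectral integral and $I_2$ the integral of Eq. (4). Since $I_{us}\propto R_{us}/|V_{us}|^2$,
$$\frac{\delta m_s}{m_s}=K\left(\frac{\delta|V_{us}|}{|V_{us}|}-\frac12\frac{\delta R_{us}}{R_{us}}\right),\qquad K=\frac{I_{us}}{I_2}.\tag{5}$$
In Eq. (1), a 1.05% error on $|V_{us}|$ becomes a 10.3% error on $m_s$, so $K=9.8$. At the present, smaller value of $m_s$, $K$ is larger still.

A better weight cannot cure this. Let $w(s)=\sum_kw_k(s/s_0)^k$ decrease from $w(0)=1$ to $w(s_0)=0$, so that $-dw$ is a probability measure. In the contour integral of Eq. (4), $\ln(Q^2/s_0)$ is replaced by
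$$\sum_{k\ge1}\frac{w_k}{k}=\int_0^{s_0}\frac{ds}{s}(w-1)=\int(-dw)\ln\frac{s}{s_0}\equiv\ln\frac{\mu_w^2}{s_0}.$$
Hence $I_2=(3/2\pi^2)\,m_s^2(\mu_w^2)[1+7a/3+\cdots]$, and $\mu_w$ is the scale at which the sum rule probes the mass. To leading order $I_{us}=\int w\,ds/2\pi^2$. Jensen's inequality gives $\int w\,ds=\int s\,(-dw)\ge\mu_w^2$, and so
$$K\ \ge\ \frac{\mu_w^2}{3m_s^2(\mu_w^2)}\,[1+{\cal O}(a)].\tag{6}$$

For $w_{20}$ at $s_0=m_\tau^2$, one has $\int w\,ds=0.90\ {\rm GeV}^2$ and $\mu_w^2=0.64\ {\rm GeV}^2$. To this order, no decreasing weight can lower $K$ by more than about 30% without lowering an already small scale. A large improvement needs information beyond Eq. (3).

## III. The construction of spin-dependent weights

We seek a weight that cancels the spin-1 contribution at each $s$, instead of on average between two flavor channels.

Consider $\tau^-(P)\to\nu_\tau(k)X(q)$ with spin vector $S$, and let $\tilde P=P-m_\tau S$. After integration over the internal phase space of $X$, the hadronic tensor is proportional to
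$$(q^\mu q^\nu-sg^{\mu\nu})\rho^{(1)}+q^\mu q^\nu\rho^{(0)}.$$
This holds for each mode, as well as for their sum. The symmetric part of the lepton tensor is $k^\mu\tilde P^\nu+k^\nu\tilde P^\mu-g^{\mu\nu}k\cdot\tilde P$, and the contraction of the two is
$$\rho^{(0+1)}\left[2(k\cdot q)(q\cdot\tilde P)-s\,k\cdot\tilde P\right]+2s\,\rho^{(1)}\,k\cdot\tilde P .$$

Let $p$ be the $\tau$ polarization along its flight direction, with the sign reversed for $\tau^+$. Let $c$ be the cosine of the angle between this direction and $\vec q$ in the $\tau$ rest frame, and put $\xi=pc$. Transverse polarization drops out on integrating over azimuth. With $E_\nu=m_\tau(1-y)/2$,
$$k\cdot q=m_\tau E_\nu,\qquad k\cdot\tilde P=m_\tau E_\nu(1-\xi),\qquad q\cdot\tilde P=m_\tau^2-m_\tau E_\nu(1-\xi).$$
The square bracket therefore equals $m_\tau^3E_\nu(1+\xi)$. Phase space supplies another factor of $E_\nu$, and Eq. (3) fixes the normalization:
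$$\frac{d^2R}{dy\,dc}=6\pi^2S_{EW}|V|^2(1-y)^2\left[(1+\xi)\rho^{(0+1)}+2y(1-\xi)\rho^{(1)}\right].\tag{7}$$

The $\tau$ direction need not be reconstructed. If the $\tau$ has energy $E_\tau$ and velocity $\beta$, then
$$c=\frac{2E_X/E_\tau-1-y}{\beta(1-y)} .$$

The polarization may also vary from event to event. In $e^+e^-\to\gamma^*\to\tau^+\tau^-$ with unpolarized beams, opposite and equal helicities occur in the ratio $2\gamma^2:1$, where $\gamma=E_\tau/m_\tau$. If the other $\tau$ decays at cosine $c'$ into a mode of analyzing power $\alpha'$, then
$$p=C\alpha'c',\qquad C=\frac{2\gamma^2-1}{2\gamma^2+1}.\tag{8}$$

A bar will denote an average over the distribution of $p$ and a flat distribution of $c$. Odd functions of $\xi$ then average to zero, and $\overline{\xi^2}=\overline{p^2}/3$. By Eq. (7), events at fixed $s$ have density $1+\alpha\xi$ with respect to this average, where
$$\alpha=\alpha_1+(1-\alpha_1)f,\qquad \alpha_1=\frac{1-2y}{1+2y},\qquad f=\frac{\rho^{(0)}}{\tilde\rho}.$$
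An event weight $e$ has expectation value $f$, for arbitrary spectral functions, if and only if
$$\overline{e\,(1+\alpha_1\xi)}=0,\qquad(1-\alpha_1)\,\overline{e\,\xi}=1.\tag{9}$$
The solution linear in $\xi$ is
$$e_0=\frac{1}{4y}\left[2y-1+\frac{3(1+2y)\,\xi}{\overline{p^2}}\right].\tag{10}$$

Weighting the events with any solution of Eq. (9) replaces $\tilde\rho$ in Eq. (3) by $\rho^{(0)}$. Weighting them with $(1+2ye)/(1+2y)$ replaces it by $\rho^{(0+1)}$. The second weight removes the modelled subtraction from the sum rules of Section II.

Since $f$ is of order 1% in the continuum, the noise comes from spin-1 events. It is measured by $\sigma^2=\overline{e^2(1+\alpha_1\xi)}$. We minimize it by the argument used in optimal polarimetry [16]. Define
$$J=\overline{\xi^2/(1+\alpha_1\xi)}=\overline{\xi^2/(1-\alpha_1^2\xi^2)}.$$
The Cauchy–Schwarz inequality gives $(\overline{e\xi})^2\le\sigma^2J$, so Eq. (9) implies
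$$\sigma^2\ge\frac{1}{(1-\alpha_1)^2J},\qquad\text{with equality for}\quad e_*=\frac{\xi}{(1-\alpha_1)\,J\,(1+\alpha_1\xi)}.\tag{11}$$
Substitution shows that $e_*$ satisfies both conditions in Eq. (9), so it is the best unbiased weight.

The simpler weight $e_0$ has
$$\sigma^2=\frac{3/\overline{p^2}-\alpha_1^2}{(1-\alpha_1)^2}\le\frac{3(1+2y)^2}{16y^2\,\overline{p^2}}.\tag{12}$$
For $y\ge1/4$ one has $|\alpha_1|\le1/3$, and hence $J\le\frac98\overline{\xi^2}$. In this region the variance of $e_0$ exceeds the minimum by at most a factor $9/8$.

It remains to choose the weight in $s$. The function $\psi=s^2\Pi^{(0)}_{us}$ has no kinematic singularity. Its second derivative is that of the sum of the correlators of the vector and axial current divergences. The leading direct-instanton terms of these two channels have opposite signs [17] and cancel in the sum. With $m^2=m_s^2+m_u^2$, and $m$ and $a$ taken at scale $Q^2$, the perturbative part is [10,11]
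$$Q^2\psi''=\frac{3m^2}{4\pi^2}\sum_kd_ka^k,\qquad Q^2\frac{d}{dQ^2}\left(Q^2\psi''\right)=-\frac{3m^2}{4\pi^2}\sum_kd'_ka^k .\tag{13}$$
The constant and single-logarithm terms of Eqs. (8)–(10) of Ref. [11] give
$$d_k=(1,\ 3.667,\ 14.18,\ 77.37,\ 511.8),\qquad d_k'=(0,\ 2,\ 23.17,\ 159.48,\ 1114.4).$$

The leading infrared renormalon of $Q^2\psi''$ belongs to the gluon condensate, and scales as $1/Q^4$ [18]. If it dominates, then $d_k\simeq d_k'/2$. This relation holds to 18%, 3% and 9% for $k=2,3,4$. We therefore form the combination that annihilates a $1/Q^4$ term:
$$H\equiv\frac{1}{2Q^2}\frac{d}{dQ^2}\left(Q^6\psi''\right)=\frac{3m^2}{4\pi^2}\sum_kh_ka^k,\tag{14}$$
$$h_k=d_k-\tfrac12d'_k=(1,\ 2.667,\ 2.60,\ -2.37,\ -45.4).$$
At large $n_f$ this renormalon is a simple Borel pole [18], and it is absent from $H$. In full QCD it is weakened, though not entirely removed.

An FESR can be written in terms of $H$ when its weight is insensitive to the gluon condensate, a property already known to be desirable in $\alpha_s$ analyses [19]. Here this requires $w(0)=0$. The simplest such weight with a double zero at the endpoint is $y(1-y)^2$.

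To see this explicitly, let primes now denote $y$ derivatives, so that $H=-(y^3\psi'')'/(2m_\tau^2y)$. For $g=(1-y)^5/y^2$,
$$y^3g'=-2+5y-10y^3+10y^4-3y^5,\qquad(y^3g')''=-60\,y(1-y)^2 .$$
We integrate Eq. (2) by parts three times. The boundary terms vanish because $g$ has a fifth-order zero at $y=1$. The result is the exact relation
$$\int_0^{m_\tau^2}ds\,y(1-y)^2s^2\rho^{(0)}_{us}=\frac{m_\tau^4}{30}\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,(1+e^{i\phi})^5H(m_\tau^2e^{i\phi})\equiv\frac{m_\tau^4\,m^2(m_\tau^2)}{40\pi^2}\,\Delta,\tag{15}$$
where $\Delta=1$ at tree level.

Let $\langle\cdots\rangle_{ij}$ denote the average over all decays of flavor $ij$. By Eqs. (3) and (9), the left side of Eq. (15) equals
$$\frac{m_\tau^6\,R_{us}\langle y^3e\rangle_{us}}{12\pi^2S_{EW}|V_{us}|^2}.$$
Subtracting the non-strange analogue gives our main result,
$$\left(m_s^2-m_d^2\right)(m_\tau^2)=\frac{10\,m_\tau^2}{3S_{EW}\Delta}\left[\frac{R_{us}\langle y^3e\rangle_{us}}{|V_{us}|^2}-\frac{R_{ud}\langle y^3e\rangle_{ud}}{|V_{ud}|^2}\right].\tag{16}$$
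The non-strange term is about 0.3% of the strange one, so the flavor dependence of $\Delta$ is immaterial in it. It is kept because it subtracts biases common to the two samples.

Eq. (16) contains no close cancellation, and $K\simeq10$ is replaced by $|K|=1$. This protection also holds mode by mode. Suppose the rate of each mode, at each $s$, is misjudged by a factor $1+\eta$ that is independent of $p$ and $c$, with $|\eta|\le\eta_0$. Every spin-1 contribution remains zero, and every spin-0 contribution is positive. The strange term therefore changes by at most the fraction $\eta_0$, and $m_s$, to first order, by at most $\eta_0/2$.

## IV. Numerical analysis and results

We take $a(m_\tau^2)=0.100\pm0.002$. The five-loop renormalization group functions [20] integrate to
$$\tfrac94\ln Q^2=\frac1a+1.7778\ln a+1.3106a+5.356a^2-1.88a^3+{\rm const},$$
$$\ln m^2=\tfrac89\ln a+1.7901a+1.942a^2+1.93a^3+15.3a^4+{\rm const}.\tag{17}$$

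We evaluate Eq. (15) with contour improvement [21]. The high-order zero at $\phi=\pm\pi$ makes the eight-point trapezoidal rule sufficient. As a check, the test function $e^{-i\phi/2}$ has exact integral $5!/[\Gamma(3/2)\Gamma(11/2)]=2.5869$, and the rule gives $2.5858$.

Let hats denote ratios to the values at $\phi=0$. The contribution of order $k$ to $\Delta$ is then $h_ka^kA_k$, with
$$A_k=4+\frac14\sum_{\phi=\pi/4,\,\pi/2,\,3\pi/4}{\rm Re}\left[(1+e^{i\phi})^5\,\hat m^2\hat a^k\right].\tag{18}$$
Table I lists the three solutions of Eq. (17) that are needed, so the evaluation can be done by hand. One finds
$$A_k=(2.07,\ 3.19,\ 4.40,\ 5.60,\ 6.69).$$
The resulting terms form the first row of Table II. Their sum is 2.99, and the last term is 1.0% of it.

The second row is the fixed-order series. It follows from the spectral function in Eqs. (24)–(27) of Ref. [11], on replacing $(-\ln y)^j/j!$ by $30(3^{-j-1}-2\cdot4^{-j-1}+5^{-j-1})$. It converges more slowly, and its very close agreement with the first row is partly accidental. Expanded at $\mu^2=m_\tau^2/2$, it gives 3.35.

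The third row applies contour improvement to $Q^2\psi''$, for which the kernel in Eq. (15) becomes $(1+e^{i\phi})^4(1-\frac32e^{i\phi})$. We do not use it for the central value. Contour improvement of a series that retains the gluon-condensate renormalon is known to be inconsistent with the standard OPE [22].

With the convention of Ref. [2], which takes the last term as the error, the truncation error on $m_s$ falls from 7.3% to 0.5%. We prefer the more cautious error $\pm0.35$ on $\Delta$, or 6% on $m_s$, which covers the fixed-order variations. Covering the third row as well would give 8%. These figures are estimates, not bounds.

Power corrections follow from Eqs. (12)–(15), (24) and (28) of Ref. [11]. The scalar and pseudoscalar channels are related by a chiral rotation of the $u$ field, so terms odd in the $u$-quark condensates cancel in their sum.

- The $m_s^4$ term adds $-5(m_s^2/m_\tau^2)(1+0.97+0.71)\simeq-0.04$ to $\Delta$.
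- The dimension-4 condensates enter only through logarithms, and contribute about 0.01 or less.
- The dimension-6 term of $\psi''$ is $2m^2I_6/Q^8$, with $I_6=-\frac{32\pi}{9}\kappa\,\alpha_s(\langle\bar uu\rangle^2+\langle\bar ss\rangle^2)$. It adds $-40\pi^2I_6/3m_\tau^6$ to $\Delta$. For $\alpha_s\langle\bar qq\rangle^2=1.2\times10^{-4}\ {\rm GeV}^6$ and the vacuum-saturation factor $\kappa=5\pm5$ of Ref. [2], this is $0.06\pm0.06$.

The second row of Table II gives $d\ln\Delta/d\ln a=1.4$. Altogether,
$$\Delta=3.0\pm0.35_{\rm trunc}\pm0.08_{\alpha_s}\pm0.06_{\rm cond}.\tag{19}$$

Condensates of dimension 8 and 10, and duality violations, are not included. As in Refs. [2,7], they must be tested by varying $s_0$ and the weight. This is possible because the projection holds at each $s$.

We turn to the statistical error. The lattice mass corresponds to $m_s(m_\tau)=97$ MeV. With $R_{us}/|V_{us}|^2\simeq3.4$, Eq. (16) then predicts
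$$\langle y^3e\rangle_{us}=(8.1\pm1.0)\times10^{-4}.\tag{20}$$
For the noise it is adequate to use the parton spectrum $2(1-y)^2(1+2y)$. Eq. (12) then gives
$$\langle y^6e^2\rangle\simeq\frac{3}{8\overline{p^2}}\int_0^1dy\,y^4(1-y)^2(1+2y)^3=\frac{29}{672\,\overline{p^2}} .$$
The non-strange sample is twenty times larger and adds little noise. For $N$ strange decays, therefore,
$$\left(\frac{\delta m_s}{m_s}\right)_{\rm stat}\simeq\frac{130}{\sqrt{N\overline{p^2}}}.\tag{21}$$

Per event, this is much weaker than the unpolarized method. It pays off only in samples so large that the unpolarized method is limited by normalization. The statistical error of Eq. (1) is matched at $N\overline{p^2}\simeq1.2\times10^6$.

At the $\Upsilon(4S)$, Eq. (8) has $C=0.89$. The $\pi\nu$ tag has $\alpha'=1$ and branching fraction 11%, and the $\rho\nu$ tag has $\alpha'\simeq0.45$ and branching fraction 25%. Together they give $\overline{p^2}\simeq0.042$ per produced $\tau$. A sample of $50\ {\rm ab}^{-1}$ contains $2.7\times10^9$ strange decays. With an assumed efficiency of 15%, the statistical error on $m_s$ would be 3%, without polarized beams.

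Errors in the kinematic variables are not covered by the bound below Eq. (16). Using Eq. (10) and the parton spectrum, a fractional error $\eta$ in the polarization scale shifts $\langle y^3e\rangle$ by $\eta/420$ in magnitude. A fractional error $\eta$ in $s$, at fixed $c$, shifts it by $\eta/30$. Errors of 1% and 0.1%, respectively, thus move $m_s$ by 1.5% and 2% before the non-strange subtraction.

Angular acceptance, misidentified backgrounds and photon emission also distort Eq. (7). The part of the radiative correction that is independent of the quark masses cancels in Eq. (16), since $d$ and $s$ have equal charges. We have not computed the remainder, or the detector effects.

Table III compares the two sum rules. The present 2–3% disagreement between the inclusive $\tau$ and kaon values of $|V_{us}|$ [8] corresponds to 20–30% in $m_s$ for the sum rule of Ref. [2], and to 2–3% for Eq. (16). Combining Eq. (19), a 3% statistical error and a 5% error on the contributing decay rates would give $m_s$ to about 7%, provided the effects left open above are smaller. Existing $\tau$ determinations have errors of about 20%. The next step is a measurement of $\langle y^3e\rangle_{ud}$, which should nearly vanish and so tests the radiative and detector effects directly.

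## Tables

**Table I.** Solutions of Eq. (17) at $Q^2=m_\tau^2e^{i\phi}$, for $a(m_\tau^2)=0.100$. Phases are in radians.

| $\phi$ | modulus of $\hat a$ | phase of $\hat a$ | modulus of $\hat m^2$ | phase of $\hat m^2$ |
|---|---|---|---|---|
| $\pi/4$ | 0.9705 | −0.2148 | 0.9609 | −0.2376 |
| $\pi/2$ | 0.9005 | −0.3996 | 0.8736 | −0.4315 |
| $3\pi/4$ | 0.8185 | −0.5477 | 0.7793 | −0.5763 |

**Table II.** Perturbative contributions to $\Delta$, order by order. The last two rows are the published contour-improved series of the unpolarized sum rules, at $\alpha_s(m_\tau^2)=0.334$ and in their own normalizations.

| Series | $k=0$ | 1 | 2 | 3 | 4 | Sum |
|---|---|---|---|---|---|---|
| $H$, contour improved | 2.07 | 0.85 | 0.11 | −0.013 | −0.030 | 2.99 |
| Fixed order | 1 | 0.723 | 0.602 | 0.427 | 0.243 | 3.00 |
| $Q^2\psi''$, contour improved | 1.47 | 0.64 | 0.25 | 0.12 | 0.056 | 2.53 |
| $w_{20}$ [2] | 1 | 0.262 | 0.213 | | | 1.48 |
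| $(3,0)$ [4] | 1.59 | 0.471 | 0.42 | 0.35 | | 2.83 |

**Table III.** Fractional change in $m_s$ per unit fractional change in each input, in magnitude, and other features of the two sum rules.

| | Ref. [2] | Eq. (16) |
|---|---|---|
| $V_{us}$ | 9.8 | 1 |
| Strange decay rate | 4.9 | 0.5 |
| $\alpha_s$ | 0.5 | 0.7 |
| Effect of last term on $m_s$ | 7.3% | 0.5% |
| Spectral model needed | yes | no |
| Published data available | yes | no |
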